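\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ol}{\mathfrak{o}_l}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
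\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\GL}{{\rm GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\len}{len}

\title[On the degenerate Whittaker space]{On the degenerate Whittaker space of an arbitrary irreducible representation of $\GL_{2n}(\Ol)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate Whittaker space, Prasad's conjecture, Jordan decomposition, Green functions}
\subjclass[2020]{Primary: 20G25, Secondary: 20C15, 20C33}

\begin{document}

\begin{abstract}
Let $\Ol$ be a finite principal ideal local ring of length $l\ge2$ and of any residue characteristic. For every irreducible representation $\pi$ of $\GL_{2n}(\Ol)$, we express the character of the degenerate Whittaker space $\pi_{N,\psi}$ in terms of Green functions and the nilpotent part of $\pi$. The formula is completely explicit for the representations attached to generic characters of unramified maximal tori. For the elliptic torus it is a conjecture of Prasad. The main tool is a Jordan decomposition of the conjugacy classes of $\GL_n(\Ol)$, defined by almost split sequences.
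\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{o}$ be the ring of integers of a non-Archimedean local field, with uniformizer $\varpi$ and residue field $\F_q$ of characteristic $p$, and put $\Ol=\mathfrak{o}/(\varpi^l)$. We allow $p=2$, and we take $l\geq 2$ unless we say otherwise. Fix a character $\psi_0$ of $\Ol$ which is non-trivial on $\varpi^{l-1}\Ol$. The subgroup
\[
N=\left\{\begin{pmatrix}1&X\\0&1\end{pmatrix}:X\in M_n(\Ol)\right\}\subset\GL_{2n}(\Ol)
\]
carries the character $\psi(X)=\psi_0(\tr X)$. The degenerate Whittaker space $\pi_{N,\psi}$ of a representation $\pi$ of $\GL_{2n}(\Ol)$ is the $\psi$-eigenspace of $N$. The diagonal copy of $\GL_n(\Ol)$ acts on it. Writing $\Theta$ for characters, we have $\Theta_{\pi_{N,\psi}}=\Wh\Theta_\pi$, where
\begin{equation}\label{eq:Wh}
\Wh\phi\,(g)=\frac1{|N|}\sum_{X\in M_n(\Ol)}\phi\begin{pmatrix}g&gX\\0&g\end{pmatrix}\overline{\psi(X)} .
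\end{equation}
We also use $\Wh$ for products of general linear groups over finite fields. Our subject is the following question of Parashar and Patel \cite[Question 1.1]{PP1}.

\begin{question}\label{question}
Describe $\pi_{N,\psi}$ for all irreducible representations $\pi$ of $\GL_{2n}(\Ol)$.
\end{question}

For $l=1$ and $\pi$ cuspidal, the answer is due to Prasad \cite{Prasad}. It was extended to other unipotent radicals by Gorodetsky--Hazan \cite{GH} and Balasubramanian--Kaipa--Khurana \cite{BKK}. For $n=1$, see Patel--Singla \cite{PS}. Let $\mathfrak{O}_l\subset\mathcal{O}_l$ be the unramified extensions of $\Ol$ of degrees $n$ and $2n$. The following is recorded in \cite[Conjecture 1.4]{PP1}.

\begin{conjecture}[Prasad]\label{conj}
If $\pi$ is the strongly cuspidal representation attached to a strongly primitive character $\theta$ of $\mathcal{O}_l^\times$, then $\pi_{N,\psi}\cong\Ind_{\mathfrak{O}_l^\times}^{\GL_n(\Ol)}(\theta|_{\mathfrak{O}_l^\times})$.
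\end{conjecture}

The main theorem of \cite{PP1} is the case $n=l=2$, $p\neq2$. The sequel \cite{PP2} treats two families of induced representations of $\GL_4(\mathfrak{o}_2)$. We remove the restrictions on $n$, $l$ and $p$, and also the hypothesis that $\pi$ is strongly cuspidal.

To state the result we need a Jordan decomposition of conjugacy classes. We regard an invertible matrix $g$ over $\Ol$ as an $\Ol[T]$-module, so that its class is uniquely a direct sum of indecomposable classes. Let $\cE_g$ be the ring of matrices commuting with $g$, let $\cR_g$ be its Jacobson radical, and put $\sG_g=(\cE_g/\cR_g)^\times$. If $g$ is indecomposable, then $k_g=\cE_g/\cR_g$ is a field. In that case choose $X$ so that $\psi_0(\tr(X\,\cdot))$ is trivial on $\cR_g$ but not on $\cE_g$, and put
\[
g^\sharp=\begin{pmatrix}g&gX\\0&g\end{pmatrix}.
\]
Its class does not depend on $X$. We call $g$ \emph{quasi-simple} if both $g$ and $g^\sharp$ are indecomposable.

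\begin{theorem}\label{thm:tubes}
For each quasi-simple class $S$ there are indecomposable classes $S[1]=S,S[2],S[3],\dots$ such that $k_{S[j]}\cong k_S$ and
\[
S[j]^\sharp=S[j-1]\oplus S[j+1]\qquad(j\geq1),
\]
where $S[0]$ is the empty matrix. Every indecomposable class is $S[j]$ for a unique pair $(S,j)$.
\end{theorem}

A direct sum $s=\bigoplus_S S^{\oplus n_S}$ of quasi-simple classes is called \emph{quasi-semisimple}. Then $\sG_s=\prod_S\GL_{n_S}(k_S)$. If $u\in\sG_s$ is unipotent, with Jordan types $\lambda^S$, put $s*u=\bigoplus_{S,i}S[\lambda^S_i]$. By Theorem \ref{thm:tubes}, every class has this form in exactly one way. So a class function $\phi$ is determined by the functions
\[
d_s\phi:u\longmapsto\phi(s*u)
\]
on the unipotent elements of the groups $\sG_s$. The operation $\sharp$ also evaluates the sum \eqref{eq:Wh}.

\begin{theorem}\label{thm:Wh}
Let $l\ge1$. Let $g=\bigoplus_ig_i^{\oplus m_i}\in\GL_n(\Ol)$, with the $g_i$ indecomposable and pairwise non-conjugate, and put $q_i=|k_{g_i}|$. For every class function $\phi$ on $\GL_{2n}(\Ol)$,
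\[
\Wh\phi\,(g)=\frac1{|\cE_g|}\sum_{0\le r_i\le m_i}\ \prod_i(-1)^{r_i}q_i^{\binom{r_i}2}\binom{m_i}{r_i}_{q_i}\cdot\phi\Big(\bigoplus_i g_i^{\oplus2(m_i-r_i)}\oplus(g_i^\sharp)^{\oplus r_i}\Big).
\]
\end{theorem}

Now let $\pi$ be an irreducible representation of $G=\GL_{2n}(\Ol)$. Its restriction to $1+\varpi^{l-1}M_{2n}(\Ol)$ determines the conjugacy class of a matrix $\bar x\in M_{2n}(\F_q)$. Let $\prod f_i^{e_i}$ be the factorisation of its characteristic polynomial, and let $\Lambda_i$ be the unramified extension of $\Ol$ of degree $\deg f_i$. Put
\[
\Lambda=\prod_i\Lambda_i,\qquad\fm=\prod_iM_{e_i}(\Lambda_i),\qquad M=\fm^\times\subset G .
\]
Then $\pi$ corresponds to an irreducible representation $\rho$ of $M$, whose own matrix is the sum of a central and a nilpotent element (Proposition \ref{prop:Jordan}). We call $\rho$ the \emph{nilpotent part} of $\pi$. The definitions above apply to $M$ factor by factor. An element $t\in M$ is quasi-semisimple in $M$ if and only if it is so in $G$, and then $\sM_t$ is a twisted Levi subgroup of $\sG_t$. We write $R_{\sM_t}^{\sG_t}$ for Lusztig induction. On functions of unipotent elements it is given by Green functions \cite{DM}. Our main result is the following.

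\begin{theorem}\label{thm:main}
For every irreducible representation $\pi$ of $\GL_{2n}(\Ol)$ and every quasi-semisimple $s\in\GL_n(\Ol)$,
\[
d_s\Theta_{\pi_{N,\psi}}=\frac1{|\cR_s|}\sum_t\Delta(t)\,\Wh\Big(R_{\sM_t}^{\sG_t}(d_t\Theta_\rho)\Big).
\]
Here $t$ runs over the classes of $M$ which are $G$-conjugate to $s\oplus s$, so that $\sG_t\cong\prod_S\GL_{2n_S}(k_S)$, and $\Delta(t)=\pm|\cR_t/(\cR_t\cap\fm)|^{1/2}$, with the sign given in \eqref{eq:Delta}.
\end{theorem}

On the right, $\Wh$ is taken over finite fields and is given by Theorem \ref{thm:Wh} with $l=1$. The formula has the following consequences.

\begin{theorem}\label{thm:tori}
Suppose that $\bar x$ has separable characteristic polynomial, with $r$ irreducible factors. Thus $M=\Lambda^\times$, and $\rho$ is a character $\theta$.
\begin{enumerate}
\item Let $Q_t$ be the Green function of the torus $(\Lambda/\varpi\Lambda)^\times$ in $\sG_t$. Then
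\[
\Theta_{\pi_{N,\psi}}(s*u)=(-1)^r\,\frac{|\cR_s|}{q^{n(l-1)}}\sum_{t\in\Lambda^\times,\ t\sim s\oplus s}\theta(t)\,\Wh Q_t\,(u).
\]
\item If $r=1$, then $\pi_{N,\psi}\cong\Ind_{\mathfrak{O}_l^\times}^{\GL_n(\Ol)}\theta$. So Conjecture \ref{conj} holds for all $n$, $l$ and $p$.
\item Let $n=2$. Put $\Gamma=\Ind_{ZU}^{\GL_2(\Ol)}(\theta\otimes\psi_0)$, where $Z$ is the centre and $U$ is the upper unitriangular group. Then, in the Grothendieck group,
\[
\pi_{N,\psi}=\Gamma+\sum_L\Big(\Ind_{L^\times}^{\GL_2(\Ol)}\theta-\Gamma\Big),
\]
where $L$ runs over the \'etale subalgebras of $\Lambda$ of rank $2$ over which $\Lambda$ is free.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quadratic}
Suppose that the minimal polynomial of $\bar x$ is separable of degree $2$. If $M=\GL_n(\Lambda)$, then $\pi_{N,\psi}\cong\rho|_{\GL_n(\Ol)}$. Otherwise $\pi_{N,\psi}=0$.
\end{theorem}

Theorem \ref{thm:main} answers Question \ref{question} at the level of characters, in terms of $\Theta_\rho$. It does not list irreducible constituents. If $\bar x$ has only one eigenvalue, then $\rho=\pi$, and it says no more than Theorem \ref{thm:Wh}. Some dependence on $\Theta_\rho$ has to be expected: a formula without it would give all the irreducible characters of $\GL_n(\mathfrak{o}_{l-1})$ (Remark \ref{rem:optimal}).

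Several ideas are borrowed. The Jordan decomposition of representations is due to Hill \cite{Hill}; see also \cite{CMO} and the recent paper \cite{Chen}. We construct the version we need by the Heisenberg--Weil method of \cite{Ger,Yu}. We have not compared this version, or Theorem \ref{thm:character}, in detail with \cite{Chen}. The matrix $g^\sharp$ is the middle term of an almost split sequence, and the families $S[j]$ are homogeneous tubes in the language of Auslander--Reiten theory \cite{ARS}, although we use no result of that theory. The chain of subrings in Section \ref{sec:classes} imitates a construction of Duflo for Lie algebras \cite{Duflo}. Theorem \ref{thm:character} is modelled on the character formula for Lusztig induction \cite{DM}; compare \cite{AS} for supercuspidal representations.

The paper is arranged as follows. Section \ref{sec:prelim} constructs $\rho$ and recalls two results over finite fields. In Section \ref{sec:classes} we place each element of $\GL_n(\Ol)$ in a family parametrised by a semisimple algebra $\fr$, and we prove Theorem \ref{thm:tubes}. In Section \ref{sec:characters} we show that on such a family $\Theta_\pi$ is a Fourier transform on $\fr$, and we express it through $\Theta_\rho$. Theorems \ref{thm:Wh} and \ref{thm:main} are proved in Section \ref{sec:description}, and Theorems \ref{thm:tori} and \ref{thm:quadratic} in Section \ref{sec:comparison}.

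\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:characters}, $\fg$ is a matrix algebra of any size over $\Ol$, and $G=\fg^\times$. A bar denotes reduction modulo $\varpi$. Put
\[
\langle x,y\rangle=\psi_0(\tr xy),\qquad a=\lfloor l/2\rfloor,\qquad b=\lceil l/2\rceil,\qquad K^i=1+\varpi^i\fg .
\]
The pairing is perfect. The characters of $K^b$ are the $\psi_x(1+y)=\langle x,y\rangle$, with $x\in\fg$ taken modulo $\varpi^a$. For a representation $\pi$ of $G$, let $\pi_x$ be the $\psi_x$-eigenspace. Then $h\pi_x=\pi_{hxh^{-1}}$.

\subsection{Separable polynomials and bimodules}
Let $f\in\Ol[T]$ be monic with separable reduction, and put $\Lambda=\Ol[T]/(f)$. Hensel's lemma and the separability of $\Lambda$ give two standard facts, valid in any finite $\Ol$-algebra.
\begin{itemize}
\item[(H1)] If $f(x)$ is nilpotent, there is a unique root $x_s$ of $f$ which commutes with $x$ and has $x-x_s$ nilpotent. It lies in $\Ol[x]$.
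\item[(H2)] A root of $f$ modulo a nilpotent ideal $\cI$ lifts to a root of $f$. Any two lifts are conjugate under $1+\cI$.
\end{itemize}

A root $\zeta$ of $f$ in a finite $\Ol$-algebra makes it a $\Lambda$-bimodule, by which we mean a finite $\Lambda\otimes_{\Ol}\Lambda$-module. Every bimodule splits canonically as $\cX=\cX^+\oplus\cX^-$, where $[\zeta,\cdot\,]$ is zero on $\cX^+$ and bijective on $\cX^-$. Let $\len\cX$ be the length of the bimodule $\cX^-$, and put
\[
\gamma(\cX)=(-1)^{\len\cX}\,|\cX^-|^{1/2}.
\]
This is multiplicative in short exact sequences and invariant under Pontryagin duality. If $\zeta\in\fg$ is a root of $f$ and $t\in G$ commutes with $\zeta$, we put
\begin{equation}\label{eq:Delta}
\Delta(t)=(-1)^{\len\fg}\,\gamma(\cR_t)=(-1)^{\len(\fg/\cR_t)}\,|\cR_t^-|^{1/2}.
\end{equation}

\subsection{The nilpotent part of a representation}
Let $\zeta\in\fg$ be a root of $f$. Put $\fm=\fg^+$ and $M=\fm^\times$. Then $M$ is a product of general linear groups over the local factors of $\Lambda$. Everything we prove for $G$ applies to $M$, with the restriction of the pairing $\langle\,,\rangle$. Let $\fm_\zeta$ be the set of $x\in\fm$ with $x-\zeta$ nilpotent, and let $M_x$ be the stabiliser in $M$ of $x$ modulo $\varpi^a$. We write $\bar\fg^{\,m}$ for the centraliser of $\bar m$ in $\bar\fg$.

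\begin{proposition}\label{prop:Jordan}
Consider the irreducible representations of $G$, and those of $M$, which contain $\psi_x$ for some $x\in\fm_\zeta$. There is a unique bijection $\pi\leftrightarrow\rho$ between these two sets such that, for all $x\in\fm_\zeta$ and $m\in M_x$,
\begin{equation}\label{eq:Jordan}
\tr(m\,|\,\pi_x)=\Big((-1)^{\len\bar\fg}\,\gamma(\bar\fg^{\,m})\Big)^{b-a}\tr(m\,|\,\rho_x).
\end{equation}
\end{proposition}

Every irreducible $\pi$ is covered. Indeed, choose $x$ with $\pi_x\ne0$, let $f$ lift the product of the distinct irreducible factors of the characteristic polynomial of $\bar x$, and take $\zeta=x_s$. This gives the $\Lambda$, $M$ and $\rho$ of the introduction.

The proof uses the following theorem of G\'erardin \cite{Ger}, which holds in every characteristic; see also \cite[Section 1]{IT}. Let $\kappa/\kappa_0$ be a quadratic extension of finite fields with involution $*$. Let $h$ be a non-degenerate skew-hermitian form on a $\kappa$-space $V$. Consider the group
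\[
\{(X,z)\in V\times\kappa:z-z^*=h(X,X)\},\qquad(X,z)(Y,z')=(X+Y,z+z'+h(X,Y)).
\]
Its irreducible representation with a given non-trivial central character extends to the semidirect product with $U(V)$, in such a way that $m\in U(V)$ has trace $(-1)^{\dim V}(-|\kappa_0|)^{\dim V^m}$.

\begin{proof}[Proof of Proposition \ref{prop:Jordan}]
By (H1), an element of $G$ which conjugates one element of $\fm_\zeta$ to another modulo $\varpi^a$ fixes $\zeta$ modulo $\varpi^a$. It therefore lies in $MK^a$. So $G$-conjugacy and $M$-conjugacy agree on $\fm_\zeta$ modulo $\varpi^a$, and the stabiliser of $\psi_x$ in $G$ is
\[
M_xK^a=M_xH,\qquad H=1+\varpi^a\fg^-+\varpi^{l-1}\fm .
\]
We claim that $H$ has a unique irreducible representation $\eta$ containing $\psi_x|_{H\cap K^b}$. We also claim that $\eta$ extends to $M_x\ltimes H$, trivially on $M_x\cap K^1$, so that the trace of $m$ is the factor in \eqref{eq:Jordan}.

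Granting this, $\tau\mapsto\tau\otimes\eta$ is a bijection from the irreducible representations of $M_x$ over $\psi_x$ to those of $M_xH$ over $\psi_x$. Its inverse is ${\rm Hom}_H(\eta,\cdot\,)$. By Clifford theory we may take $\rho=\Ind_{M_x}^M\tau$ and $\pi=\Ind_{M_xH}^G(\tau\otimes\eta)$. Equation \eqref{eq:Jordan} holds for $x$, and hence for its $M$-conjugates. For all other elements of $\fm_\zeta$ both sides vanish. The equation determines $\rho$.

If $l$ is even, then $H\subset K^b$ and the claims are clear. Let $l$ be odd. The $\psi_x$-part of $\C[H]$ has a basis $[X]$, $X\in\bar\fg^-$, given by the elements $1+\varpi^aX$. We have
\[
[X][Y]=\psi_0(\varpi^{l-1}\tr(\bar xXY))\,[X+Y],\qquad m[X]m^{-1}=[\bar mX\bar m^{-1}].
\]
The form $\tr(\bar x[X,Y])$ is non-degenerate on $\bar\fg^-$, so this is a matrix algebra. This gives $\eta$.

Write $\bar\fg^-=\bigoplus V_\kappa$, where $\kappa$ runs over field factors of $\bar\Lambda\otimes\bar\Lambda$. Let $*$ interchange the two tensor factors. The form $\tr(\bar xXY)$ pairs $V_\kappa$ only with $V_{\kappa^*}$. So the algebra is a tensor product over the sets $\{\kappa,\kappa^*\}$, and we may treat these separately.

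If $\kappa\ne\kappa^*$, the $[X]$ with $X\in V_\kappa$ span a group algebra. Inducing its trivial character gives a model with a basis indexed by $V_{\kappa^*}$, which $M_x$ permutes. The trace of $m$ is $|V_{\kappa^*}^m|=|(V_\kappa\oplus V_{\kappa^*})^m|^{1/2}$. The two lengths which enter the sign are even, so this is as required.

If $\kappa=\kappa^*$, then $*$ is a non-trivial involution of $\kappa$. We have $\tr(\bar xXY)=\Tr_{\kappa/\F_q}B(X,Y)$ for a unique sesquilinear form $B$, which is $M_x$-invariant. Put $h(X,Y)=B(X,Y)-B(Y,X)^*$. The section $X\mapsto(X,-B(X,X)^*)$ of G\'erardin's group is $M_x$-equivariant, and its cocycle is $B(X,Y)+B(X,Y)^*$. So his theorem gives the required extension.
\end{proof}

\subsection{Fourier transforms over finite fields}
Let $\fr=\prod_iM_{n_i}(k_i)$, where the $k_i$ are finite extensions of $\F_q$. Put
\[
\epsilon_\fr=(-1)^{\sum n_i},\qquad\chi(y)=\prod_i\exp\Big(\frac{2\pi\sqrt{-1}}p\Tr_{k_i/\F_p}\tr y_i\Big),\qquad\cF\phi\,(e)=\sum_{y\in\fr}\phi(y)\chi(ye).
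\]
Let $\fr_e$ be the centraliser of $e$. If $e$ is semisimple and $\phi$ is invariant under conjugation, let $d_e\phi$ be the function $u\mapsto\phi(e+u-1)$ on the unipotent elements of $\fr_e^\times$.

Let $\xi\in\fr$ be semisimple, and put $\fl=\fr_\xi$. The character $\chi$ of $\fr$ restricts to that of $\fl$. Lusztig induction of invariant functions from $\fl$ to $\fr$ is defined by
\begin{equation}\label{eq:R}
d_e(R_\fl^\fr\phi)=\sum_{e'}R_{\fl_{e'}^\times}^{\fr_{e'}^\times}(d_{e'}\phi),
\end{equation}
where $e'$ runs over the $\fl^\times$-classes in $\fl$ which are conjugate to $e$ in $\fr$. Suppose that $\phi$ is supported on the elements with semisimple part $\xi$. Then \eqref{eq:R} shows that $R_\fl^\fr\phi$ agrees with $\phi$ on these elements and vanishes off their conjugates. We use Letellier's theorem \cite{Let05}, in the case of general linear groups \cite[Section 6.5]{Let13}:
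\begin{equation}\label{eq:Letellier}
\cF\circ R_\fl^\fr=\epsilon_\fr\epsilon_\fl\,|\fr/\fl|^{1/2}\,R_\fl^\fr\circ\cF .
\end{equation}

\begin{lemma}\label{lem:sign}
If $\xi$ is a root of $f$, then the constant in \eqref{eq:Letellier} is $\gamma(\fr)$.
\end{lemma}

\begin{proof}
Only the sign needs proof, and we may take $\fr=\End_k(V)$. Write $k[\xi]=\prod\kappa_j$ and $V=\bigoplus V_j$. Put $d_j=[\kappa_j:k]$ and $v_j=\dim_{\kappa_j}V_j$. Then $\epsilon_\fr\epsilon_\fl=(-1)^{\sum(d_j-1)v_j}$. The bimodules ${\rm Hom}(V_i,V_j)$ with $i\ne j$ occur in dual pairs. The bimodule $\End_k(V_j)^-$ has length $(d_j-1)v_j^2c_j$, where $c_j$ is the degree of $\kappa_j$ over the image of $\F_q[\xi]$. As $\kappa_j$ is the compositum of this image and $k$, the numbers $c_j$ and $d_j$ are coprime. So the length has the parity of $(d_j-1)v_j$.
\end{proof}

\section{Conjugacy classes of $\GL_n(\Ol)$}\label{sec:classes}

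Fix $g\in G$ and put $Dx=g^{-1}xg-x$. The annihilator of $\cE_g$ in $\fg$ is $D\fg$.

\begin{lemma}\label{lem:ext}
The class of $\left(\begin{smallmatrix}g&gX\\0&g\end{smallmatrix}\right)$ depends only on the character $\beta=\langle X,\cdot\,\rangle$ of $\cE_g$. Denote it by $E(\beta)$. It does not change if $\beta$ is replaced by $x\mapsto\beta(hxh')$ with $h,h'\in\cE_g^\times$. In particular $g^\sharp$ is well defined for indecomposable $g$.
\end{lemma}

\begin{proof}
Conjugation by block unitriangular matrices changes $X$ by an arbitrary element of $D\fg$. Conjugation by ${\rm diag}(h',h^{-1})$ replaces $X$ by $h'Xh$.
\end{proof}

Define a ring $\cA$, a nilpotent ideal $\cZ$ of $\cA$, and a bicharacter $c$ on $\cA$ by
\[
\cA=\{x\in\fg:Dx\in\varpi^b\fg\},\qquad\cZ=\cA\cap\varpi^a\fg,\qquad c(x,y)=\langle x,Dy\rangle .
\]
For a subgroup $\cX$ of $\cA$, write $\ker(c|\cX)=\{x\in\cX:c(x,\cX)=1\}$.

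\begin{lemma}\label{lem:c}
The bicharacter $c$ is alternating, and
\begin{equation}\label{eq:cocycle}
c(x,yz)=c(xy,z)\,c(zx,y).
\end{equation}
The annihilator of $\cA$ in $\fg$ is $D(\varpi^a\fg)$, and $\ker(c|\cA)=\cE_g+\cZ$.
\end{lemma}

\begin{proof}
Since $2b\ge l$, the map $D$ is a derivation on $\cA$. This gives \eqref{eq:cocycle}. The function $e_2=\tr\wedge^2$ satisfies $e_2(x+z)=e_2(x)+\tr x\tr z-\tr xz+e_2(z)$. Take $z=Dx$. Then $x+z$ is conjugate to $x$, and $\tr z=e_2(z)=0$. Hence $c(x,x)=1$.

The adjoint of $D$ is $x\mapsto-g(Dx)g^{-1}$, so the annihilator of $D(\varpi^a\fg)$ is $\cA$. Consequently $c(\cA,y)=1$ if and only if $Dy\in D(\varpi^a\fg)$, that is, $y\in\cE_g+\varpi^a\fg$.
\end{proof}

It follows that $c(xh,y)=c(x,hy)$ and $c(hx,y)=c(x,yh)$ for $h\in\cE_g$. We shall often use the following fact. If $\cI\subset\cX$ are subgroups with $c(\cI,\cI)=1$, and $\cX_1$ is the orthogonal of $\cI$ in $\cX$, then
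\begin{equation}\label{eq:isotropic}
\ker(c|\cX_1)=\ker(c|\cX)+\cI,\qquad\cX/\cX_1\text{ is dual to }\ker(c|\cX_1)/\ker(c|\cX).
\end{equation}

We now define subalgebras $\cA=\cA_0\supset\cA_1\supset\cdots$, all containing $\cE_g$. Let $\cJ_i$ be the radical of $\cA_i$, put $\cK_i=\ker(c|\cJ_i)$, and set
\[
\cA_{i+1}=\cK_i^\perp=\cJ_i+\cJ_i^\perp .
\]
Here orthogonals are taken in $\cA_i$ with respect to $c$. By \eqref{eq:cocycle}, the orthogonal of an ideal is a subalgebra. So $\cA_{i+1}$ is a subalgebra, and $\cJ_i\subset\cJ_{i+1}$. Let $\cB$, $\cJ$, $\cK$ be the stable values of $\cA_i$, $\cJ_i$, $\cK_i$. Put
\[
\fr=\cB/\cJ,\qquad\cY=\{Y\in\varpi^b\fg:\langle\cJ,Y\rangle=1\},
\]
and write $\dot x$ for the image in $\fr$ of $x\in\cB$. For $Y\in\cY$, define $e_Y\in\fr$ by
\[
\langle x,Y\rangle=\chi(\dot xe_Y)\qquad(x\in\cB).
\]
The map $Y\mapsto e_Y$ is a map of $\cB$-bimodules. It is onto, because $\cB\cap\varpi^a\fg\subset\cJ$.

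\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item The chain of $g^{\oplus r}$ is $M_r(\cA_i)$. The chain of the direct summand of $g$ given by an idempotent $\varepsilon\in\cE_g$ is $\varepsilon\cA_i\varepsilon$.
\item If $\zeta\in\cE_g$ is a root of $f$, then the chain of $g$ as an element of $M$ is $\cA_i^+$. The analogues of $\fr$ and $\cY$ are $\fr^+$ and $\cY^+$.
\item For $Y\in\cY$, the element $g(1+Y)$ has the same $\cA_i$, $\cJ_i$ and $\cK_i$ as $g$. Its bicharacter is $c(x,y)\langle[x,y],Y\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. The radicals of $M_r(\cA_i)$, $\varepsilon\cA_i\varepsilon$ and $\cA_i^+$ are $M_r(\cJ_i)$, $\varepsilon\cJ_i\varepsilon$ and $\cJ_i^+$. The last holds because $(\cA_i/\cJ_i)^+$ is the centraliser of a semisimple element. The bicharacter of $g^{\oplus r}$ is $\prod_{j,k}c(x_{jk},y_{kj})$. The projections $x\mapsto\varepsilon x\varepsilon$ and $x\mapsto x^+$ are self-adjoint for $c$. This gives (a) and (b).

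In (c), the map $D$ is replaced by $x\mapsto Dx+[x,Y]$ on $\cA$. The extra factor $\langle[x,y],Y\rangle$ is trivial on $\cA_i\times\cJ_i$, since $\cJ_i\subset\cJ$.
\end{proof}

We call $g$ a \emph{base point} if $\cE_g\to\fr$ is onto. By Lemma \ref{lem:chain}, multiples and direct summands of base points are base points. A base point of $G$ which lies in $M$ is a base point of $M$.

\begin{proposition}\label{prop:slice}
\begin{enumerate}
\item The set $g(1+\cY)$ contains a base point. If $g\in M$, then so does $g(1+\cY^+)$.
\item Let $g_0$ be a base point, and put $g_Y=g_0(1+Y)$ for $Y\in\cY$. Then the set $\{x\in\fg:xg_Y=g_{Y'}x\}$ lies in $\cB$ and maps onto $\{y\in\fr:ye_Y=e_{Y'}y\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cB=\cJ+\cJ^\perp$, we have $\fr=\cJ^\perp/\cK$, and $c$ induces a bicharacter $\dot c$ on $\fr$. The group $\ker(c|\cB)$ is the preimage of $\ker\dot c$ in $\cJ^\perp$. By \eqref{eq:isotropic}, it also equals $\cE_g+\cZ+\sum\cK_i$. Hence the image of $\cE_g$ in $\fr$ is $\ker\dot c$.

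Write $\dot c(x,y)=\chi(x\,\delta y)$. By \eqref{eq:cocycle}, $\delta$ is a derivation of the finite semisimple ring $\fr$, so it is inner. Thus $\dot c(x,y)=\chi([x,y]e)$ for some $e\in\fr$, and $\cE_g$ maps onto $\fr_e$. By Lemma \ref{lem:chain}(c), passing to $g(1+Y)$ replaces $e$ by $e+e_Y$. For (a), choose $Y$ with $e_Y=-e$. If $g\in M$, then $e$ commutes with $\dot\zeta$, so we may choose $Y\in\cY^+$.

For a base point we may take $e=0$, so $\cE_{g_Y}$ maps onto the centraliser of $e_Y$. Apply this to $g_Y\oplus g_{Y'}$ and take an off-diagonal block. This gives (b).
\end{proof}

Thus the class of $g_Y$ depends only on the class of $e=e_Y$. We denote it by $g(e)$.

\begin{lemma}\label{lem:count}
Let $\nu(\cX)=|\cX|$; or let $g\in M$ and $\nu=\gamma$. Then
\[
\nu(\cJ)\,\nu(\cK)\,\nu(\fr)\,\nu(\bar\fg^{\,g})^{b-a}=\nu(\cZ)^2\,\nu(\cE_g\cap\cJ).
\]
In particular $\nu(\cE_{g(1+Y)}\cap\cJ)$ is independent of $Y\in\cY$ in the first case, and of $Y\in\cY^+$ in the second.
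\end{lemma}

\begin{proof}
By \eqref{eq:isotropic}, $\nu(\cA_i)\nu(\ker(c|\cA_i))$ is independent of $i$. We saw above that $\ker(c|\cB)$ is an extension of $\cE_g/(\cE_g\cap\cJ)$ by $\cK$. It is therefore enough to prove that
\[
\nu(\cA)\,\nu(\cE_g+\cZ)\,\nu(\bar\fg^{\,g})^{b-a}=\nu(\cZ)^2\,\nu(\cE_g).
\]
Put $D$ in Smith normal form. In the second case, do this over each local factor of $\Lambda\otimes\Lambda$; the corresponding part of $\fg$ is free over that factor. An elementary divisor $\varpi^j$, $0\le j\le l$, contributes
\[
\min(l,a+j),\qquad\min(b,a+j),\qquad j,\qquad\min(j,1)
\]
to the lengths of $\cA$, $\cZ$, $\cE_g$ and $\bar\fg^{\,g}$ respectively. It contributes the larger of the two middle numbers to the length of $\cE_g+\cZ$. Each side of the identity thus receives $2a$ if $j=0$, and $2b+j$ if $j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tubes}]
Let $g_0=\bigoplus U_i^{\oplus n_i}$ be a base point, with the $U_i$ indecomposable and pairwise non-conjugate. Then $\fr=\prod M_{n_i}(k_i)$, where $k_i=k_{U_i}$. Every sum $\bigoplus U_i^{\oplus m_i}$ is again a base point. So we obtain a class $g(e)$ for each tuple $e$ of square matrices, of any sizes, over the fields $k_i$. Clearly $g(e\oplus e')=g(e)\oplus g(e')$.

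The commutant of $g(e)$ maps onto that of $e$ with nilpotent kernel. Hence $g(e)$ is indecomposable if and only if $e$ is conjugate to some $e(P^j)$, the multiplication by $T$ on $k_i[T]/(P^j)$, with $P$ irreducible. In that case its residue field is $k_i[T]/(P)$, and its size is proportional to $j$.

For $X,Y\in\cY$ we have
\[
\begin{pmatrix}g_Y&g_YX\\0&g_Y\end{pmatrix}=(g_0\oplus g_0)\left(1+\begin{pmatrix}Y&X\\0&Y\end{pmatrix}\right),
\]
and the character $\langle X,\cdot\,\rangle$ of $\cE_{g_Y}$ is the pull-back of $\chi(e_X\,\cdot)$. So, for $e=e(P^j)$, we get $g(e)^\sharp=g(e')$, where $e'$ is the self-extension of $e$ given by a non-zero element of the socle of ${\rm Ext}^1_{k_i[T]}(e,e)\cong k_i[T]/(P^j)$. It has the presentation matrix $\left(\begin{smallmatrix}P^j&P^{j-1}\\0&P^j\end{smallmatrix}\right)$. Therefore $e'=e(P^{j-1})\oplus e(P^{j+1})$.

Thus $S=g(e(P))$ is quasi-simple, and the classes $S[j]=g(e(P^j))$ have the stated properties. By Proposition \ref{prop:slice}(a), every indecomposable class occurs in such a family. It is quasi-simple exactly when $j=1$. For $j>1$, the class $S[j-1]$ is the smaller summand of $S[j]^\sharp$. This gives the uniqueness.
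\end{proof}

\begin{corollary}\label{cor:slice}
Let $g_0$ be a base point, let $s=g_Y$ and let $e=e_Y$. Then $s$ is quasi-semisimple if and only if $e$ is semisimple. In that case
\[
\cR_s=\cE_s\cap\cJ,\qquad\sG_s=\fr_e^\times,\qquad s*u=g(e+u-1),\qquad|\cE_{s*u}|=|\cR_s|\,|\cE_u|,
\]
where $\cE_u$ is the centraliser of $u$ in $\fr_e$. An element $t\in M$ is quasi-semisimple in $M$ if and only if it is so in $G$. Then $\sM_t$ is the centraliser in $\sG_t$ of the image of $\zeta$.
\end{corollary}

\begin{proof}
The criterion and the first three formulas follow from the preceding proof. The fourth follows from Lemma \ref{lem:count}. For $t\in M$, choose the base point in $M$. Then the same $e\in\fr^+$ serves for both groups.
\end{proof}

\section{The character of $\pi$}\label{sec:characters}

We keep the notation attached to $g\in G$. For a representation $\pi$ of $G$, put
\[
\varphi(x)=\tr(g\,|\,\pi_x)\quad(x\in\cA),\qquad\mu_\pi(y)=\frac1{|\cZ|}\sum_{x\in\cB,\ \dot x=y}\varphi(x)\quad(y\in\fr).
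\]
For $h\in\cA^\times$ we have $h^{-1}gh=g(1-h^{-1}Dh)$. Hence
\begin{equation}\label{eq:twisted}
\varphi(hxh^{-1})=c(h,xh^{-1})\,\varphi(x).
\end{equation}
In particular, if $g$ is a base point, then $\mu_\pi$ is invariant under conjugation by $\fr^\times$.

\begin{lemma}\label{lem:Fourier}
For $Y\in\cY$ we have $\Theta_\pi(g(1+Y))=\cF\mu_\pi\,(e_Y)$.
\end{lemma}

\begin{proof}
Passing from $g$ to $g(1+Y)$ keeps $\cB$ and $\cZ$, and multiplies $\varphi(x)$ by $\langle x,Y\rangle$. So we may assume that $Y=0$.

The value $\Theta_\pi(g)$ is the sum of the traces of $g$ on the eigenspaces $\pi_x$ which it preserves. For $z\in\cZ$, the element $1+z$ preserves $\pi_x$ and conjugates $g$ to $g(1-Dz)$. So the trace on $\pi_x$ vanishes unless $x$ annihilates $D\cZ=D(\varpi^a\fg)\cap\varpi^b\fg$. By Lemma \ref{lem:c}, this means that $x\in\cA+\varpi^a\fg$. Hence $\Theta_\pi(g)=|\cZ|^{-1}\sum_{x\in\cA}\varphi(x)$.

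Let $x\in\cA_i$ and $z\in\cK_i$. Conjugation by $1+z$ permutes $x+\cJ_i$. By \eqref{eq:twisted}, it multiplies $\varphi$ on this coset by the constant $c(z,x)$. So the sum over the coset vanishes unless $x\in\cA_{i+1}$. Therefore $\sum_{\cA}\varphi=\sum_{\cB}\varphi$.
\end{proof}

The next lemma restricts these sums to $\fm$.

\begin{lemma}\label{lem:local}
Let $g\in M$, let $x_0\in\fm_\zeta$ commute with $g$, and put $\cT=\Ol[\zeta,x_0]$. Let $\cX$ be a subgroup of $\cJ$ with $\cX\cX\subset\cX$ and $\cT\cX\cT\subset\cX$. Then
\[
\sum_{x\in x_0+\cX}\varphi(x)=\gamma(\cX)\,\gamma(\ker(c|\cX))\sum_{x\in x_0+\cX^+}\varphi(x).
\]
\end{lemma}

\begin{proof}
We use induction on $|\cX|$. Note that $c(\cT,\cA)=1$, and that $[x_0,\cdot\,]$ is bijective on the minus part of any subquotient of the $\cT$-bimodule $\cX$. Put $\cK'=\ker(c|\cX)$.

Suppose first that $\cK'=\cX$. Then $\varphi$ is invariant under $1+\cX$ on $x_0+\cX$. Consider the map
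\[
\cX^-\times(x_0+\cX^+)\to x_0+\cX,\qquad(z,x)\mapsto(1+z)x(1+z)^{-1}.
\]
If $(z,x)$ and $(z',x')$ are congruent modulo $\cX^i$, then their images differ by $[z-z',x_0]+(x-x')$ modulo $\cX^{i+1}$. So the map is injective, and hence bijective. This gives the factor $|\cX^-|=\gamma(\cX)^2$.

Now let $\cK'\ne\cX$. Among the ideals of $\cT+\cX$ which lie in $\cX$ but not in $\cK'$, choose a minimal one, $\cI$. As $\cX$ is nilpotent, minimality gives $\cX\cI+\cI\cX\subset\cK'$. It also shows that $V=\cI/(\cI\cap\cK')$ is a simple $\cT$-bimodule. The nilpotent element $x_0-\zeta$ kills $V$ on both sides, so $V$ is a simple $\Lambda$-bimodule. Let $\cX_1\neq\cX$ be the orthogonal of $\cI$ in $\cX$. By \eqref{eq:cocycle}, it is a $\cT$-bimodule containing $\cX\cX$. So the lemma holds for $\cX_1$.

\emph{Case 1: $c(\cI,\cI)=1$.} For $z\in\cI$, conjugation by $1+z$ permutes each coset $x+\cI$ in $x_0+\cX$, and multiplies $\varphi$ on it by $c(z,x)$. So the sum over $x_0+\cX$ equals the sum over $x_0+\cX_1$. The same argument applies to $\cI^+$ and $\cX^+$. Since $c(\cI^-,\cX^+)=1$, it shows that the sum over $x_0+\cX^+$ equals the sum over $x_0+\cX_1^+$. By \eqref{eq:isotropic}, the factors for $\cX$ and $\cX_1$ are equal.

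\emph{Case 2: $c(\cI,\cI)\ne1$.} Then $c$ is non-degenerate on $V$. Hence $\cX/\cX_1\cong V$ and $\ker(c|\cX_1)=\cK'$. Write $V=\kappa z_0$, where $\kappa$ is a field quotient of $\Lambda\otimes\Lambda$. Adjunction for $c$ is an automorphism $*$ of $\kappa$. It interchanges the left action $\xi$ and the right action $\xi^*$ of $\zeta$.

The character $\beta(\alpha)=c(z_0,\alpha z_0)$ of $\kappa$ is non-trivial. As $c$ is alternating, $\beta(\alpha\alpha^*)=1$ for all $\alpha$. The squares generate $\kappa$ additively, so $*$ is non-trivial, and $\beta$ is trivial on its fixed field $\kappa_0$. It follows that $\xi\ne\xi^*$. Hence $V=V^-$ and $\cX^+=\cX_1^+$. Since $\kappa=\kappa_0+\xi\kappa_0$, the character $\beta(\xi\,\cdot)$ is non-trivial on $\kappa_0$.

For $z\in\cI$, conjugation by $1+z$ maps $x_0+\cX_1$ onto $x_0+[z,x_0]+\cX_1$. As $z$ runs over representatives of $V$, these sets partition $x_0+\cX$. For $x\in x_0+\cX_1$ we have $x(1+z)^{-1}\equiv x_0-x_0z$ modulo $\cX_1$. So the multiplier in \eqref{eq:twisted} is $c(z,x_0z)^{-1}$. The sum over $x_0+\cX$ is therefore the sum over $x_0+\cX_1$ multiplied by
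\[
\sum_{\alpha\in\kappa}\beta(\xi\alpha\alpha^*)^{-1}=1-(|\kappa_0|+1)=\gamma(V).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:character}
Let $\pi$ be an irreducible representation of $G$ with nilpotent part $\rho$. For every quasi-semisimple $s\in G$,
\[
d_s\Theta_\pi=\sum_t\Delta(t)\,R_{\sM_t}^{\sG_t}(d_t\Theta_\rho).
\]
Here $t$ runs over the classes of $M$ which are $G$-conjugate to $s$, and $\sG_t$ is identified with $\sG_s$ by conjugation.
\end{theorem}

\begin{proof}
Write $s=g_Y$, where $g=g_0$ is a base point, and put $e=e_Y$. Call a root $\xi\in\fr$ of $f$ \emph{relevant} if the roots of $f$ in $\cB$ which lift it are $G$-conjugate to $\zeta$. Suppose that $\mu_\pi(y)\ne0$. Then $y=\dot x$ for some $x$ with $\pi_x\ne0$. By (H1) and (H2), $x_s$ lies in $\cB$ and is conjugate to $\zeta$. So the semisimple part of $y$ is relevant.

Let $\xi$ be relevant. Lift it to a root of $f$ in $\cE_{g}$, and transport $(\zeta,M,\rho)$ by conjugation so that this lift is $\zeta$. Then $g\in M$ and $\fr^+=\fr_\xi$. The function $\mu_\rho$ on $\fr_\xi$ is supported on the elements with semisimple part $\xi$. Such an element $y$ lifts to some $x_0\in\cE_g^+$, and $x_0+\cJ^+\subset\fm_\zeta$. Apply Lemma \ref{lem:local} with $\cX=\cJ$, then \eqref{eq:Jordan}, and then Lemma \ref{lem:count}. We get
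\[
\mu_\pi(y)=\frac{\gamma(\cJ)\gamma(\cK)}{\gamma(\cZ)^2}\Big((-1)^{\len\bar\fg}\gamma(\bar\fg^{\,g})\Big)^{b-a}\mu_\rho(y)=\frac{\Delta_\xi}{\gamma(\fr)}\,\mu_\rho(y),
\]
where $\Delta_\xi=(-1)^{\len\fg}\gamma(\cE_g\cap\cJ)$. Here we used $\len\fg=l\len\bar\fg$ and $l\equiv b-a\pmod 2$.

By the observation after \eqref{eq:R}, we have $\mu_\pi=\sum_\xi\Delta_\xi\,\gamma(\fr)^{-1}R_{\fr_\xi}^\fr\mu_\rho$. The sum is over the classes of relevant roots, and $\gamma$ and $\mu_\rho$ depend on $\xi$. Now \eqref{eq:Letellier} and Lemma \ref{lem:sign} give
\[
\cF\mu_\pi=\sum_\xi\Delta_\xi\,R_{\fr_\xi}^\fr(\cF\mu_\rho).
\]

Apply $d_e$ to this identity. By Lemma \ref{lem:Fourier} and Corollary \ref{cor:slice}, the left side becomes $d_s\Theta_\pi$. By \eqref{eq:R}, the right side becomes a sum over the classes of commuting pairs $(\xi,e')$ with $\xi$ relevant and $e'$ conjugate to $e$. We may take $e'=e$. The sum is then over the $\fr_e^\times$-classes of relevant roots $\xi\in\fr_e=\cE_s/\cR_s$. By (H2), these correspond to the $\cE_s^\times$-classes of $G$-conjugates of $\zeta$ in $\cE_s$. These in turn correspond to the classes of $M$ which are $G$-conjugate to $s$.

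It remains to identify the term of $\xi$. Choose $Y'\in\cY^+$ with $e_{Y'}=e$, and put $t=g_{Y'}\in M$. By Proposition \ref{prop:slice}(b), $t$ is conjugate to $s$ under $1+\cJ$. So $t$ represents the class which corresponds to $\xi$. Lemma \ref{lem:count} gives $\Delta_\xi=\Delta(t)$. Lemma \ref{lem:Fourier} and Corollary \ref{cor:slice}, applied to $M$, give $d_e\cF\mu_\rho=d_t\Theta_\rho$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $\sigma$ be a representation of $G$ on which $K^{l-1}$ acts through $\psi_z$, with $z$ central. Then each $d_s\Theta_\sigma$ is constant. In particular, if $\bar x$ is semisimple, then $d_t\Theta_\rho$ is the constant $\Theta_\rho(t)$.
\end{lemma}

\begin{proof}
If $\sigma_x\ne0$, then $x\in z+\varpi\fg$. Since $\cB\cap\varpi\fg\subset\cJ$, the function $\mu_\sigma$ is supported at $\dot z$. Hence $\cF\mu_\sigma(e+u-1)$ does not depend on $u$. If $\bar x$ is semisimple, then $\bar x=\bar\zeta$, and $\zeta$ is central in $\fm$.
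\end{proof}

\section{A description of $\pi_{N,\psi}$}\label{sec:description}

\begin{proof}[Proof of Theorem \ref{thm:Wh}]
Lemma \ref{lem:ext} holds for all $l\ge1$. It gives
\[
\Wh\phi\,(g)=\frac1{|\cE_g|}\sum_\beta\phi(E(\beta))\,\overline{\beta(1)},
\]
where $\beta$ runs over the characters of $\cE_g$. By the same lemma, we may replace $\beta(1)$ by $\beta(h)$ for any $h\in\cE_g^\times$. Averaging over $h\in1+\cR_g$ removes all the $\beta$ which are non-trivial on $\cR_g$.

The remaining characters are $\beta=\chi(X\,\cdot)$, with $X=(X_i)\in\prod M_{m_i}(k_{g_i})$. The class $E(\beta)$ depends only on the ranks $r_i$ of the $X_i$. Taking the $X_i$ to be diagonal idempotents, we find that
\[
E(\beta)=\bigoplus_ig_i^{\oplus2(m_i-r_i)}\oplus(g_i^\sharp)^{\oplus r_i}.
\]
The sum of $\overline{\chi(X_i)}$ over the matrices with image inside a given non-zero subspace is zero. By M\"obius inversion, the matrices whose image is a given subspace of dimension $r$ contribute $(-1)^rq_i^{\binom r2}$. There are $\binom{m_i}{r}_{q_i}$ such subspaces.
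\end{proof}

\begin{corollary}\label{cor:descent}
For every class function $\phi$ on $\GL_{2n}(\Ol)$ and every quasi-semisimple $s\in\GL_n(\Ol)$, we have $d_s\Wh\phi=|\cR_s|^{-1}\Wh(d_{s\oplus s}\phi)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:Wh} to $s*u$, and also, with $l=1$, to each factor of $u$. Over a field, $\sharp$ takes a Jordan block of size $j$ to the sum of the blocks of sizes $j-1$ and $j+1$. So, by Theorem \ref{thm:tubes}, the two sums agree term by term. Finally $|\cE_{s*u}|=|\cR_s||\cE_u|$ by Corollary \ref{cor:slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi=\Theta_\pi$ in Corollary \ref{cor:descent}, and apply Theorem \ref{thm:character} to $s\oplus s$.
\end{proof}

\section{Comparison with induced and restricted representations}\label{sec:comparison}

In this section $\fg=M_{2n}(\Ol)$.

\begin{proof}[Proof of Theorem \ref{thm:tori}]
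(a) Every $t\in\Lambda^\times$ is quasi-semisimple, since this holds in $M$. Let $\Sigma$ be the set of the $2n$ homomorphisms from $\Lambda$ to a large unramified extension of $\Ol$. The \'etale subalgebras of $\Lambda$ correspond to the Frobenius-stable partitions of $\Sigma$. Let $L_t$ correspond to the partition by the values $\sigma(t)$.

After extension of scalars, $t$ is diagonal, and $\cE_t$ is defined by the equations $(\sigma t-\tau t)x_{\sigma\tau}=0$. Hence $\cR_t=\cE_t\cap\varpi\fg$ and $\sG_t=\GL_{\bar L_t}(\bar\Lambda)$. So $t$ is conjugate to some $s\oplus s$ if and only if $\Lambda$ has even rank over each local factor of $L_t$. Assume this. Then
\[
|\Delta(t)|^2=|\cR_t|/|\varpi\Lambda|=|\cR_s|^4q^{-2n(l-1)}.
\]
It remains to show that $\len(\fg/\cR_t)\equiv r\pmod 2$.

This length is the sum of $\max(1,\,l-{\rm val}(\sigma t-\tau t))$ over the Frobenius orbits of pairs $(\sigma,\tau)$ with $\sigma\ne\tau$. Interchanging $\sigma$ and $\tau$ pairs off these orbits, except for one orbit for each factor $\Lambda_i$ of even degree. Consider the factors $\Lambda_i$ above a given local factor of $L_t$. Each factor of even relative degree contributes $1$. The factors of odd relative degree all contribute the same amount, and their number is even. This proves the congruence. Part (a) now follows from Theorem \ref{thm:main}.

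(b) Here $\Lambda=\mathcal{O}_l$. By the above, the elements $t\sim s\oplus s$ are the elements of $\mathfrak{O}_l^\times$ which are conjugate to $s$ in $\GL_n(\Ol)$. Suppose that there is one. Let $d$ be the degree of $L_t$, and put $m=n/d$ and $v=q^d$. Write $(y;v)_j=\prod_{i=0}^{j-1}(1-yv^i)$. By \cite{Green}, $Q_t$ takes the value $(v;v)_{h-1}$ on the unipotent elements of $\GL_{2m}(\F_v)$ with $h$ Jordan blocks.

Let $u$ have $m_j$ blocks of size $j$. The term of Theorem \ref{thm:Wh} with indices $(r_j)$ has $2\sum m_j-r_1$ blocks. If $m_j>0$ for some $j\ge2$, the sum over $r_j$ gives the factor $(1;v)_{m_j}=0$. For $u=1$ we use $(v;v)_{2m-i-1}=(v;v)_{m-1}(v^m;v)_{m-i}$, together with the inverse of the $q$-binomial theorem,
\[
\sum_i(-1)^iv^{\binom i2}\binom mi_v(y;v)_{m-i}=(-y)^mv^{\binom m2}.
\]
This gives $\Wh Q_t\,(1)=(-1)^mv^{\binom m2}(v;v)_{m-1}=-|\sG_s|/(q^n-1)$. By (a), $\Theta_{\pi_{N,\psi}}(s*u)$ vanishes for $u\ne1$, and
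\[
\Theta_{\pi_{N,\psi}}(s)=\frac{|\cE_s^\times|}{|\mathfrak{O}_l^\times|}\sum_{t\in\mathfrak{O}_l^\times,\ t\sim s}\theta(t).
\]
This is the character of the induced representation.

We check that our $\theta$ is the one in Conjecture \ref{conj}. If $\bar t$ generates the field $\F_{q^{2n}}$, Theorem \ref{thm:character} gives $\Theta_\pi(t)=(-1)^{(2n-1)l}\sum_\sigma\theta(\sigma t)$. This is the formula of \cite[Theorem C]{AOPS}. It determines the Galois orbit of $\theta$. Indeed, the conjugates of $\theta$ are distinct on $1+\varpi^{l-1}\mathcal{O}_l$, and the elements $t$ in question generate $\mathcal{O}_l^\times$.

(c) The character of $\Gamma$ at $g$ is $|\cE_g^\times|/|ZU|$ times the sum of $\theta(z)\psi_0(y)$ over the elements $z\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ conjugate to $g$. We may multiply $y$ by units, so only $y\in\varpi^{l-1}\Ol$ contributes. Hence this character is supported on the classes $z$ and $z^\sharp$, with $z\in\Ol^\times$. Its values there are $\theta(z)q^{2l-2}(q^2-1)$ and $-\theta(z)q^{2l-2}$.

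Let $s$ be non-scalar. Each $t\sim s\oplus s$ lies in exactly one of the algebras $L$, namely $L_t$, and then $\sG_s\cong\bar L^\times$. The Green functions of $\GL_2(\F_v)$ take the value $1\pm v$ at the identity and $1$ at the other unipotent elements. Hence $\Wh Q_t\,(1)=(-1)^r$. As in (b), the formula in (a) becomes the character of $\sum_L\Ind_{L^\times}^{\GL_2(\Ol)}\theta$.

Let $s=z$ be scalar. Write $\chi^\lambda$ for the value of an irreducible character of $S_4$ at the Frobenius permutation of $\Sigma$. The values of $Q_z$ on the relevant unipotent classes are \cite[Chapter III]{Mac}
\begin{gather*}
Q^{31}=1+q\chi^{31},\qquad Q^{22}=Q^{31}+q^2\chi^{22},\qquad Q^{211}=Q^{22}+q^2\chi^{31}+q^3\chi^{211},\\
Q^{1111}=Q^{211}+q^3\chi^{31}+q^4\chi^{22}+(q^4+q^5)\chi^{211}+q^6\chi^{1111}.
\end{gather*}
By Theorem \ref{thm:Wh}, the two values of $\Wh Q_z$ are
\[
q^{-4}\big(Q^{1111}-(q+1)Q^{211}+qQ^{22}\big)=\chi^{22}+q\chi^{211}+q^2\chi^{1111},\qquad q^{-2}(Q^{22}-Q^{31})=\chi^{22}.
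\]
Since $(-1)^r=\chi^{1111}$, part (a) gives
\[
\Theta_{\pi_{N,\psi}}(z)=\theta(z)q^{2l-2}(q^2+q\chi^{31}+\chi^{22}),\qquad\Theta_{\pi_{N,\psi}}(z^\sharp)=\theta(z)q^{2l-2}\chi^{22}.
\]
The algebras $L$ correspond to the stable partitions of $\Sigma$ into two pairs. Going through the five cycle types, we see that there are $1+\chi^{22}$ of them, and that the number of split ones minus the number of non-split ones is $\chi^{31}$. The index of $L^\times$ is $q^{2l-2}(q^2+q)$ in the split case and $q^{2l-2}(q^2-q)$ otherwise. So the right side of (c) takes the same two values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Let $s$ be quasi-semisimple, and put $\fs=\cE_s/\cR_s$. As in the proof of Theorem \ref{thm:character}, the classes $t\sim s\oplus s$ correspond to the classes of relevant roots $\xi\in M_2(\fs)$ of $f=T^2-\alpha T+\alpha'$. By Lemma \ref{lem:scalar}, $d_t\Theta_\rho$ is constant. Apply \eqref{eq:Letellier} to the characteristic function of $\{\xi\}$. For unipotent $w$ this gives
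\[
R_{\sM_t}^{\sG_t}(1)(w)=\gamma(M_2(\fs))^{-1}\sum_{y\sim\xi}\chi(y(w-1)).
\]
It follows that
\[
\Wh R_{\sM_t}^{\sG_t}(1)\,(u)=\gamma(M_2(\fs))^{-1}\sum_{y\sim\xi,\ y_{21}=u^{-1}}\chi\big((y_{11}+y_{22})(u-1)\big).
\]

A root $y$ of $f$ with $y_{21}=u^{-1}$ is determined by $y_{11}$, which is arbitrary. It is conjugate to the companion matrix of $f$. It also satisfies $y_{22}=\alpha-u^{-1}y_{11}u$, so each summand is $1$. Hence the sum is $|\fs|$ if $\xi$ is conjugate to the companion matrix, and $0$ otherwise.

The companion matrix is relevant exactly when $M=\GL_n(\Lambda)$. The corresponding $t$ is then $s\in\GL_n(\Ol)\subset\GL_n(\Lambda)$. In this case $|\Delta(t)|=|\cR_s|$ and $|\gamma(M_2(\fs))|=|\fs|$. So Theorem \ref{thm:main} gives
\[
\Theta_{\pi_{N,\psi}}(s*u)=(-1)^{\len(\fg/\cE_t)}\,\Theta_\rho(s).
\]
The exponent is once or twice the length of the $\Ol$-module $M_n(\Ol)/\cE_s$. That length is even, because the module carries the non-degenerate alternating form $\tr(s[x,y])$. Finally, Lemma \ref{lem:scalar} applied to $\rho|_{\GL_n(\Ol)}$ gives $\Theta_\rho(s)=\Theta_\rho(s*u)$.
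\end{proof}

\begin{remark}\label{rem:optimal}
Let $\sigma_1,\sigma_2$ be any irreducible representations of $\GL_n(\mathfrak{o}_{l-1})$. Let $\eta$ be a character of $\Ol^\times$ which is non-trivial on $1+\varpi^{l-1}\Ol$. By Proposition \ref{prop:Jordan}, the representation $\sigma_1\boxtimes(\sigma_2\otimes\eta\circ\det)$ of $\GL_n(\Ol)\times\GL_n(\Ol)$ is the nilpotent part of an irreducible $\pi$. Theorem \ref{thm:quadratic} gives
\[
\pi_{N,\psi}\cong\sigma_1\otimes\sigma_2\otimes(\eta\circ\det).
\]
So a closed formula for all the $\Theta_{\pi_{N,\psi}}$ would contain the character table of $\GL_n(\mathfrak{o}_{l-1})$. A decomposition of all the $\pi_{N,\psi}$ would contain the decomposition of all its tensor products.
\end{remark}

\end{document}
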